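\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hb}{\hat\beta}
\newcommand{\tb}{\tilde\beta}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\BL}{d_{\mathrm{BL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
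\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Exact Accuracy of the Bootstrap Under Group Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the error of the parametric bootstrap for the group lasso. Under Gaussian noise and a sparse Riesz condition, the expected total variation distance between the bootstrap and sampling distributions of the whole coefficient vector is bounded above and below by constant multiples of one explicit quantity, up to a small remainder. This gives a necessary and sufficient condition for consistency. Group sizes are arbitrary, no irrepresentable condition is used, and the sparsity may be as large as consistent estimation allows. When the active groups have at least two coefficients, no estimator of the sampling distribution improves on the bootstrap by more than a constant factor. For balanced groups the critical signal strength is $\lambda\sqrt{s_0}$, where $\lambda$ is the tuning parameter and $s_0$ the number of active coefficients. The previously known sufficient level was $\lambda s_0$.
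\end{abstract}

\section{Introduction}

\subsection{Overview and background}

Inference after penalized regression has followed two main routes. One removes the bias of the estimator and then uses a normal or bootstrap approximation \citep{ZZ14,vdG14,MZ16,DBZ17}. The other keeps the estimator and approximates its distribution by simulation. For the lasso, the second route was justified by \citet{CL11} in fixed dimension and by \citet{Zhou14}, \citet{DCL19} and \citet{CD26} in growing dimension. Its limits were pointed out by \citet{PL09}, who showed that the distribution of a thresholding estimator cannot be estimated uniformly over the parameter space.

We study the second route for grouped predictors. Let
\begin{equation}\label{eq:model}
y=X\beta_0+\varepsilon,\qquad \varepsilon\sim\N_n(0,\sigma^2I),
\end{equation}
where the $p$ columns of $X$ are partitioned into $J$ groups of sizes $p_1,\dots,p_J$. The group lasso \citep{YL06} with weights $w_j>0$ is
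\begin{equation}\label{eq:gl}
\hb\in\argmin_\beta\Big\{\frac12\|y-X\beta\|^2+n\lambda\sum_{j=1}^Jw_j\|\beta_{(j)}\|\Big\}.
\end{equation}
Let $A_0$ be the set of nonzero groups of $\beta_0$, $q_0=|A_0|$, $s_0=\sum_{j\in A_0}p_j$ and $d=p_{\max}\vee\log J$.

The closest earlier result is Theorem 3.1 of \citet{ZM17}. It concerns the \emph{balanced setting}, where $w_j\asymp1$ and $p_{\max}\asymp p_{\min}$, with $\lambda\asymp(d/n)^{1/2}$. It assumes that $q_0d=o(\sqrt n)$ and that every active group is either negligible or of norm much larger than $\lambda s_0$. It concludes that the rescaled bootstrap error and estimation error can be coupled at $\ell_2$ distance $o_P(1)$. This leaves open whether the two conditions are needed, how large the error is, and whether bootstrap confidence regions have the right coverage, which does not follow from a coupling alone. Zhou and Min also ask for bootstrap methods that need no assumption on signal strength.

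\subsection{Contributions of this work}

We show that the accuracy of the bootstrap is governed by
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{j\in A_0:\,p_j\ge2}\frac{p_j\lambda^2w_j^2}{\|\hb_{(j)}\|^2},\qquad R=\E\big(1\wedge\Gamma^{1/2}\big),
\end{equation}
where $\Gamma=\infty$ if a denominator vanishes.
\begin{enumerate}
\item \emph{Exact error.} The expected total variation error of the bootstrap is of order $R$, plus a sign error probability for active groups of size one (Theorem~\ref{thm:main}). The bounds are nonasymptotic and yield coverage for confidence regions based on any statistic.
\item \emph{Optimality.} When the active groups have size at least two, no estimator of the sampling distribution has a smaller order of local risk (Theorem~\ref{thm:lower}). In the balanced setting the minimax error over signals of size at least $\beta_{\min}$ is of order $1\wedge(\lambda\sqrt{s_0}/\beta_{\min})$. So no method can estimate this distribution uniformly without a signal strength assumption.
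\item \emph{Sparsity.} For Gaussian designs, $q_0d\le cn$ suffices when $\sigma$ is known, and $q_0d=o(n)$ suffices when it is estimated.
\item \emph{No additional hypothesis for the coupling.} Under the design condition of \citet{ZM17} alone, their conclusion holds with $q_0d^2=o(n)$ in place of $q_0^2d^2=o(n)$, and with $\lambda\sqrt{s_0}$ in place of $\lambda s_0$ (Theorem~\ref{thm:coupling}).
\end{enumerate}

\subsection{Organization and notation}

Section~\ref{sec:method} describes the procedure and Section~\ref{sec:theory} states the main results. Section~\ref{sec:general} treats the weaker design condition and lists open questions. Proofs are in the Supplemental Material.

Subscripts $(j)$ and $(A)$ restrict a vector or matrix to the group $j$ or to a set $A$ of groups. We write $G(\beta)=\{j:\beta_{(j)}\ne0\}$, $w(A)^2=\sum_{j\in A}w_j^2$ and $\Psi=X^\T X/n$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. The design and $\lambda$ are nonrandom; for a random design the results apply conditionally on $X$. We assume $p\ge2$ and $A_0\neq\varnothing$, and we fix a measurable choice of minimizer in \eqref{eq:gl}.

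For distributions on $\R^p$, let $\TV(P,Q)=\sup_E|P(E)-Q(E)|$. Let $\BL(P,Q)$ be the supremum of $\int f\,d(P-Q)$ over all $f$ with $|f|\le1/2$ and $|f(x)-f(x')|\le\sqrt n\|x-x'\|/\sigma$. This is a metric for weak convergence on the $n^{-1/2}$ scale, and $\BL\le\TV\le1$.

\section{Bootstrapping the group lasso}\label{sec:method}

\subsection{Bootstrap and inference}

Let $P_{\beta,\varsigma}$ be the distribution of $\hb-\beta$ when the coefficient vector is $\beta$ and the noise level is $\varsigma$, and put $P_\beta=P_{\beta,\sigma}$. The target is $P_{\beta_0}$. Given point estimates $(\tb,\hat\sigma)$, the bootstrap of \citet{ZM17} solves \eqref{eq:gl} for the response $X\tb+\varepsilon^*$, where $\varepsilon^*\sim\N_n(0,\hat\sigma^2I)$. Call the solution $\beta^*$. The conditional distribution of $\beta^*-\tb$ is $\hat P=P_{\tb,\hat\sigma}$.

For a measurable $f:\R^p\to\R$, let $\hat f_{1-\gamma}$ be the $(1-\gamma)$-quantile of $f$ under $\hat P$. The associated confidence region is $\{\beta:f(\hb-\beta)\le\hat f_{1-\gamma}\}$. Examples are $f(x)=\|X_{(j)}x_{(j)}\|$ for one group, and the maximum of these over $j$ for simultaneous inference.

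\subsection{Estimation of parameters}\label{sec:pilot}

We take $\tb$ to be a least-squares fit on a selected set of groups, and $\hat\sigma^2$ its residual sum of squares divided by the residual degrees of freedom. Write $\beta^o$ for the least-squares fit on $A_0$. The selection rule enters the theory only through
\[
\epsilon_n=1/p+\Prob(\tb\ne\beta^o).
\]
One may select by thresholding $\hb$, as Zhou and Min do. Weaker signals can be handled by the following group version of the multi-stage method of \citet{Zhang13}. Fix $\kappa>0$ and put $F_0=\varnothing$. At stage $m$, solve \eqref{eq:gl} without penalizing the groups in $F_{m-1}$, and let $F_m$ be the set of groups $j$ whose estimate has norm above $\kappa\lambda w_j$. Stop after $1+\lfloor\log_2\{w(\{1,\dots,J\})/w_{\min}\}\rfloor$ stages and select the last $F_m$.

\section{Theory}\label{sec:theory}

\subsection{Error of the bootstrap distribution}

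We take $\hat\sigma=\sigma$ until Section~\ref{sec:point}. The first assumption is a weighted form of the sparse Riesz condition of \citet{ZH08} and \citet{WH10}.

\begin{assumption}\label{as:design}
There are constants $0<c_*\le1\le c^*$ such that the eigenvalues of $\Psi_{(AA)}$ lie in $[c_*,c^*]$ whenever $w(A)^2\le148(c^*/c_*)w(A_0)^2+w_{\max}^2$.
\end{assumption}

\begin{assumption}\label{as:lambda}
For all $j$, $\lambda w_j\ge C_0\sigma(\sqrt{p_j}+\sqrt{\log p})/\sqrt n$, where $C_0$ is a sufficiently large constant depending only on $(c_*,c^*)$.
\end{assumption}

In the balanced setting, Assumption~\ref{as:lambda} allows the usual choice $\lambda\asymp(d/n)^{1/2}$. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $(c_*,c^*)$. Let $A_1=\{j\in A_0:p_j=1\}$ and
\[
\pi=\Prob\big(\hb_{(j)}\beta^*_{(j)}\le0\text{ for some }j\in A_1\big),
\]
where the probability is over both the data and the bootstrap noise. Thus $\pi=0$ if $A_1=\varnothing$.

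\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:design} and~\ref{as:lambda},
\begin{equation}\label{eq:main}
c(R+\pi)-C\epsilon_n\le\E\,\TV(\hat P,P_{\beta_0})\le C(R+\pi+\epsilon_n).
\end{equation}
If $A_1=\varnothing$, the same bounds hold for $\BL$.
\end{theorem}

Hence, when $\epsilon_n\to0$, \emph{the bootstrap is consistent in total variation if and only if $\Gamma\to0$ in probability and $\pi\to0$}. When $A_1=\varnothing$, weak consistency on the $n^{-1/2}$ scale is equivalent to consistency in total variation.

The form of $\Gamma$ has a simple explanation. The penalty pulls the $j$th group towards zero with force $\lambda w_j$ along its own direction. The point estimate misjudges this direction by about $\sigma(p_j/n)^{1/2}/\|\hb_{(j)}\|$. The bootstrap therefore misjudges the bias by about $\sqrt{p_j}\lambda w_j/\|\hb_{(j)}\|$ standard errors, and $\Gamma$ is the sum of the squares of these numbers. A group of size one has only a sign for a direction, which accounts for $\pi$.

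\begin{corollary}\label{cor:cover}
Let $\delta=\E\,\TV(\hat P,P_{\beta_0})$. For every measurable $f$ and $\gamma\in(0,1)$,
\[
\Prob\{f(\hb-\beta_0)\le\hat f_{1-\gamma}\}\ge1-\gamma-2\sqrt\delta,\qquad
\Prob\{f(\hb-\beta_0)<\hat f_{1-\gamma}\}\le1-\gamma+2\sqrt\delta.
\]
\end{corollary}

\begin{remark}
The statistic $\Gamma$ can be computed from the data once $A_0$ is replaced by $G(\tb)$. By \eqref{eq:conc} below, with probability at least $1-C\epsilon_n$, the resulting value of $1\wedge\Gamma^{1/2}$ is within a constant factor of $R$, up to an additive $C/p$. It can therefore serve as a diagnostic.
\end{remark}

\begin{remark}\label{rm:weak}
Any number of weak groups may be added. Let the true vector be $\beta_0+\beta'$, where $\beta_0$ satisfies our assumptions. This changes the distribution of $y$ by at most $\|X\beta'\|/(2\sigma)$ in total variation. So the upper bound in \eqref{eq:main}, increased by $\|X\beta'\|/\sigma$, holds for the distance from $\hat P$ to the distribution of $\hb-\beta_0$. After a further increase of $\sqrt n\|\beta'\|/\sigma$, it holds for $\E\,\BL(\hat P,P_{\beta_0+\beta'})$. Coverage of the weak groups themselves is not implied. For example, if the true vector has a single nonzero group, of norm $o(n^{-1/2})$, then $\hb=\tb=\beta^*=0$ with high probability and its region is $\{0\}$.
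\end{remark}

\subsection{Optimality}

The lower bound in \eqref{eq:main} is not peculiar to the bootstrap. Let $\Pi$ be the Gaussian prior on vectors supported on $A_0$ with mean $\beta_0$ and covariance $\sigma^2(X_{(A_0)}^\T X_{(A_0)})^{-1}$. It perturbs $\beta_0$ on the scale of the least-squares error.

\begin{theorem}\label{thm:lower}
Suppose that Assumptions~\ref{as:design} and~\ref{as:lambda} hold and $A_1=\varnothing$. Every estimator $\hat Q$ of the sampling distribution, even one that uses $A_0$, $\sigma$ and $\Pi$, satisfies
\[
\int\E_\beta\,\BL(\hat Q,P_\beta)\,d\Pi(\beta)\ge cR-C/p,
\]
where $R$ is evaluated at $\beta_0$. The bootstrap with $\tb=\beta^o$ satisfies $\int\E_\beta\,\TV(\hat P,P_\beta)\,d\Pi(\beta)\le C(R+1/p)$.
\end{theorem}

Let $\Theta$ be the set of $\beta$ with $1\le|G(\beta)|\le q$ and $\|\beta_{(j)}\|\ge\beta_{\min}$ for all $j\in G(\beta)$.

\begin{corollary}\label{cor:minimax}
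Consider the balanced setting with $p_{\min}\ge2$ and $q\le J$. Suppose that Assumption~\ref{as:lambda} holds and that Assumption~\ref{as:design} holds for every support of size $q$. Use the multi-stage $\tb$ with $\kappa\ge2/c_*$, and put $\varrho=1\wedge\{\lambda(qp_{\max})^{1/2}/\beta_{\min}\}$. For every $\beta_{\min}>0$,
\[
c\varrho-C/p\le\inf_{\hat Q}\sup_{\beta\in\Theta}\E_\beta\,\BL(\hat Q,P_\beta)\le\sup_{\beta\in\Theta}\E_\beta\,\TV(\hat P,P_\beta)\le C(\varrho+1/p).
\]
Here the constants also depend on $\kappa$ and on the bounds on $w_j$ and $p_{\max}/p_{\min}$.
\end{corollary}

Thus $\beta_{\min}\gg\lambda\sqrt{s_0}$, with $s_0\asymp qp_{\max}$, is necessary and sufficient for uniform consistency. This holds for each admissible design, including orthogonal ones.

\subsection{Justification for point estimates}\label{sec:point}

\begin{proposition}\label{prop:pilot}
Let Assumptions~\ref{as:design} and~\ref{as:lambda} hold. If $\kappa\ge2/c_*$ and $\|\beta_{0(j)}\|\ge(2\kappa+1)\lambda w_j$ for all $j\in A_0$, then the multi-stage estimator has $\epsilon_n\le2/p$. The same is true for least squares after thresholding $\hb$ at a level $t$ with $3\lambda w(A_0)/(2c_*)<t\le\min_{j\in A_0}\|\beta_{0(j)}\|/2$.
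\end{proposition}

With the multi-stage estimator, Theorem~\ref{thm:main} therefore describes the bootstrap for all signals above a constant multiple of the penalty level. The next result covers an estimated noise level.

\begin{proposition}\label{prop:sigma}
Under Assumptions~\ref{as:design} and~\ref{as:lambda}, for every $\tau>0$ and every $\beta$ with $G(\beta)\subset A_0$,
\[
\TV(P_{\beta,\tau\sigma},P_\beta)\le C|\tau-1|\sqrt n\,\lambda w(A_0)/\sigma+1/p.
\]
If $s_0\le n/2$, using the estimator $\hat\sigma$ of Section~\ref{sec:pilot} changes $\E\,\TV(\hat P,P_{\beta_0})$ by at most $C\{\lambda w(A_0)/\sigma+\epsilon_n\}$.
\end{proposition}

The extra term $\lambda w(A_0)$ is the usual $\ell_2$ error bound for the group lasso. In the balanced setting it is of order $(q_0d/n)^{1/2}$.

\subsection{Comparison to other methods}

Assumption~\ref{as:design} holds for the Gaussian designs that \citet{ZM17} use to verify their own condition.

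\begin{proposition}\label{prop:gauss}
Let the rows of $X$ be independent $\N_p(0,\Sigma)$ vectors, where the eigenvalues of $\Sigma$ lie in $[c_1,c_2]\subset(0,\infty)$. Suppose that the ratios $w_j^2/(p_j+\log p)$ are within a constant factor of each other. There is a constant $c_3>0$, depending only on these constants, such that if $s_0+q_0\log p+p_{\max}\le c_3n$, then Assumption~\ref{as:design} holds with $c_*=1\wedge(c_1/4)$ and $c^*=1\vee(9c_2/4)$ with probability at least $1-2e^{-n/64}$.
\end{proposition}

In the balanced setting this reads $q_0d\le cn$, compared with $q_0d=o(\sqrt n)$ in \citet{ZM17}. Their condition on the noise level is $q_0d\,|\hat\sigma/\sigma-1|\to0$, whereas Proposition~\ref{prop:sigma} needs $(q_0d)^{1/2}|\hat\sigma/\sigma-1|\to0$. However, Assumption~\ref{as:design} bounds the largest sparse eigenvalue, and their design condition does not. We return to this in Section~\ref{sec:weakdesign}.

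For the lasso, $R=0$ and the error is of order $\pi$, up to $\epsilon_n$. The bootstrap theorems of \citet{DCL19} and \citet{CD26} apply when the lasso itself recovers the support, and they give approximations over convex sets. The latter requires $s_0=o(n^{1/3})$ or less. Those papers cover non-Gaussian responses, and the former gives second-order accuracy; we do neither. On the other hand, we allow false selections and all measurable sets.

Theorem~\ref{thm:lower} is in the tradition of \citet{PL09}, and of \citet{Beran97}, who related bootstrap consistency to local equivariance. The obstruction found here is of a different kind from thresholding at zero. It comes from the curvature of the group penalty, and it persists far above the level at which the support can be recovered.

\section{Generalizations and discussions}\label{sec:general}

\subsection{A weaker design condition}\label{sec:weakdesign}

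The design assumption of \citet{ZM17} says that, for constants $\bar c,\kappa_1,\kappa_2>0$, all $j$ and all $x\in\R^p$,
\begin{equation}\label{eq:ZM}
\|\Psi_{(jj)}\|\le\bar c,\qquad
x^\T\Psi x\ge\kappa_1\|x\|^2-\kappa_2\frac dn\Big(\sum_k\|x_{(k)}\|\Big)^2.
\end{equation}
They write it with a squared Gaussian width of order $d/n$ in place of $d/n$. Let $\hb^*$ solve \eqref{eq:gl} for the response $X\beta_0+\varepsilon^*$, with the same $\varepsilon^*$ as in $\beta^*$.

\begin{theorem}\label{thm:coupling}
Consider the balanced setting with $p>n\to\infty$, $\hat\sigma=\sigma$ fixed, and $\lambda\asymp(d/n)^{1/2}$ with a large enough constant. Suppose that $A_0$ is the disjoint union of $S_1$ and $S_2$, where
\begin{equation}\label{eq:signal}
\min_{j\in S_1}\|\beta_{0(j)}\|\gg\lambda\sqrt{s_0},\qquad\|X_{(S_2)}\beta_{0(S_2)}\|=o(1).
\end{equation}
Let $r_n=O(\sqrt n)$, and let $\tb$ be any estimator such that $\Prob\{G(\tb)\subset S_1\}\to1$ and $r_n\|(\tb-\beta_0)_{(S_1)}\|=O_P(\sqrt{s_0})$. Assume either \textup{(a)} Assumption~\ref{as:design}, or \textup{(b)} condition \eqref{eq:ZM} and $q_0d^2=o(n)$. Then $\hb$, $\hb^*$ and $\beta^*$ are unique with probability tending to one, and
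\[
r_n\|(\beta^*-\tb)-(\hb^*-\beta_0)\|=o_P(1).
\]
\end{theorem}

Part (b) contains Theorem 3.1 of \citet{ZM17}. Their rate $r_n$ is $O(\sqrt n)$, and their assumption on $\tb$ implies ours. Their bound $\max_{j\in S_2}\|\beta_{0(j)}\|\ll p_{\max}/\{s_0(dn)^{1/2}\}$ implies the second part of \eqref{eq:signal} by the triangle inequality. Their conditional form of the conclusion follows from Markov's inequality.

Under \eqref{eq:ZM} alone, the sparsity cannot be raised to $q_0d=o(n)$.

\begin{proposition}\label{prop:example}
There is a sequence of lasso problems satisfying \eqref{eq:ZM}, with $q_0d=o(n)$, $\lambda\asymp(d/n)^{1/2}$ and arbitrarily large nonzero coefficients, for which \eqref{eq:gl} has, with probability tending to one, two minimizers at a distance much larger than $\lambda$.
\end{proposition}

In this example the rate of Zhou and Min is $r_n\asymp1/\lambda$. So their conclusion that any two minimizers agree to order $o_P(1/r_n)$ fails.

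\subsection{Future work}

Our lower bounds concern the joint distribution of all coefficients. They do not exclude that the marginal distribution of one group can be estimated at weaker signals, and they do not apply to de-biased estimators. The total variation results are proved only for Gaussian errors, a nonrandom $\lambda$ above the noise level, and Assumption~\ref{as:design}. Under \eqref{eq:ZM} alone, we have not determined the largest sparsity for which Theorem~\ref{thm:coupling} holds.

\appendix
\section*{\hfil Supplemental Material\hfil}

\section{Proofs of results in Section~\ref{sec:theory}}

\subsection{Preliminaries}

From now on we replace $X$ by $X/\sqrt n$, so that $\Psi=X^\T X$, and we drop the parentheses in group subscripts. Put $\theta=\sqrt n\beta/\sigma$, $z=\varepsilon/\sigma$, $\ell_j=\sqrt n\lambda w_j/\sigma$, $\ell(A)^2=\sum_A\ell_j^2$ and $S=A_0$. Assumption~\ref{as:lambda} becomes $\ell_j\ge C_0(\sqrt{p_j}+\sqrt{\log p})$. The constants $c$ and $C$ never depend on $C_0$, which is chosen last. The rescaled estimator $b=b(\theta,z)$ minimizes
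\begin{equation}\label{eq:obj}
\frac12\|X\theta+z-Xb\|^2+\sum_j\ell_j\|b_j\|.
\end{equation}
Write $\Delta=b-\theta$, $r=z-X\Delta$ and $u(x)=x/\|x\|$. A vector $b$ is a minimizer if and only if $s=X^\T r$ satisfies
\begin{equation}\label{eq:kkt}
s_j=\ell_ju(b_j)\ \text{ if }b_j\ne0,\qquad\|s_j\|\le\ell_j\ \text{ if }b_j=0.
\end{equation}
For two minimizers, possibly for different responses, monotonicity of subgradients gives $\ip{s_j-s_j'}{b_j-b_j'}\ge0$ for each $j$. Hence $\ip{r-r'}{Xb-Xb'}\ge0$. It follows that $r$ and $Xb$ are uniquely defined, monotone, 1-Lipschitz functions of the response $X\theta+z=r+Xb$.

Let $P_{\theta,\tau}$ be the distribution of $\Delta(\theta,\tau z)$ and $P_\theta=P_{\theta,1}$. In these units $\BL$ is defined by 1-Lipschitz functions. Let $\cV$ be the space of vectors supported on $S$, and let $\nu$ be the distribution $\N(0,\Psi_{SS}^{-1})$ on $\cV$. The least-squares fit on $S$ is $\theta+h$ with $h\sim\nu$. Define the closed convex sets
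\[
\cE=\{z:\|X_j^\T z\|\le\ell_j/2\ \text{for all }j\},\qquad\cE_0=\cE/2.
\]

We use two standard facts about a Lipschitz function $F$ of a standard Gaussian vector $Z$. If $F$ is real and $L$-Lipschitz, then $\operatorname{var}F\le L^2$ and $\Prob(|F-\E F|>t)\le2e^{-t^2/(2L^2)}$. If $F$ is a vector field, then $\E\ip ZF=\E\tr\nabla F$, which is Stein's identity.

Call an event \emph{negligible} if its probability is at most $p^{-12}$. For large $C_0$, a union bound shows that the following events are negligible:
\begin{itemize}
\item $\{z\notin\cE_0\}$;
\item $\{\|h_j\|>\ell_j\text{ for some }j\}$, where $h\sim\nu$;
\item $\{|F_j-\E F_j|>\ell_j/4\text{ for some }j\}$, where the $F_j$ are $C$-Lipschitz.
\end{itemize}

\subsection{Proof overview}

For the upper bound we construct a small perturbation $z\mapsto z+v(z)$ of the noise that exactly cancels the effect on $\Delta$ of replacing $\theta$ by $\theta+h$. When $p>n$, the perturbation cannot be prescribed on all groups, and the set on which it must be prescribed jumps with $z$. We interpolate over the nearly active groups, which keeps $v$ Lipschitz. The cost of the perturbation is then bounded by a Gaussian change of variables, in the manner of \citet{Ramer74} and \citet{Tal96}.

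For the lower bound we show that the diagonal blocks of $-\partial\Delta/\partial\theta$ have large traces, whatever the active set. Integration by parts, as in the van Trees inequality \citep{GL95}, turns this into a test function that separates nearby sampling distributions.

\subsection{Proofs of auxiliary results}

Assumptions~\ref{as:design} and~\ref{as:lambda} are in force in the rest of this section. The first lemma is a variant of the sparsity bounds of \citet{ZH08} and \citet{WH10}.

\begin{lemma}\label{lm:sparse}
Let $\theta\in\cV$, $z\in\cE$, $T_0\supset S$ and $\ell(T_0)^2\le2\ell(S)^2$. Delete from \eqref{eq:obj} the penalties of any of the groups in $T_0$. Then the minimizer is unique and $\|\Delta\|\le3\ell(T_0)/(2c_*)$. It is supported on
\[
B=T_0\cup\{j:\|X_j^\T r\|\ge3\ell_j/4\},\qquad\text{and}\qquad\ell(B)^2\le74(c^*/c_*)\ell(S)^2.
\]
\end{lemma}

\begin{proof}
Call $T\supset T_0$ admissible if $\ell(T)^2\le74(c^*/c_*)\ell(S)^2$. Let $b$ minimize the objective over all vectors supported on some admissible set, and let $T$ be an admissible set containing its support. Define $\Delta$, $r$, $s$ and $B$ from this $b$. The optimality conditions hold on $T$, so groups in $T\setminus T_0$ contribute nonpositive terms to
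\[
\|X\Delta\|^2=\ip\Delta{X^\T z-s}\le\tfrac32\sum_{j\in T_0}\ell_j\|\Delta_j\|\le\tfrac32\ell(T_0)\|\Delta\|.
\]
Since $\|X\Delta\|^2\ge c_*\|\Delta\|^2$, we get the bound on $\|\Delta\|$, and $\|X\Delta\|^2\le9\ell(T_0)^2/(4c_*)$.

For $j\in B\setminus T_0$ we have $\|X_j^\T X\Delta\|\ge\ell_j/4$. Therefore any $B'\subset B\setminus T_0$ to which Assumption~\ref{as:design} applies satisfies
\[
\ell(B')^2\le16c^*\|X\Delta\|^2\le72(c^*/c_*)\ell(S)^2.
\]
The assumption then still applies after one more group is added to $B'$. By induction the bound holds for $B'=B\setminus T_0$, so $B$ is admissible.

The set $B$ contains the support of $b$. Hence $b$ is optimal among vectors supported on $B$ and satisfies the optimality conditions there. It satisfies them outside $B$ by the definition of $B$. So $b$ is a global minimizer. Every minimizer has the same residual and is thus supported on $B$. As $X_B$ has full column rank, the minimizer is unique.
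\end{proof}

Except in the proof of Proposition~\ref{prop:pilot}, we take $T_0=S$, delete nothing, and write $B=B(z)$. Assumption~\ref{as:design} applies to the union of any two such sets. So for $\theta,\theta'\in\cV$ and $z,z'\in\cE$,
\begin{equation}\label{eq:lip}
\sqrt{c_*}\|b-b'\|\le\|X(\theta-\theta')+z-z'\|,\qquad\sqrt{c_*}\|\Delta-\Delta'\|\le\|X(\Delta-\Delta')\|.
\end{equation}

\begin{lemma}\label{lm:stable}
Let $b$ and $b'$ be minimizers for $(\theta,z)$ and $(\theta+h,z)$, and put $D=b'-b-h$. For any design and any set $T$ of groups on which $b_j\ne0$,
\begin{equation}\label{eq:stable1}
\|XD\|^2\le2\|D\|\Big(\sum_{j\in T}\frac{\ell_j^2\|h_j\|^2}{\|b_j\|^2}\Big)^{1/2}+\|XD\|\,\|X_{T^c}h_{T^c}\|.
\end{equation}
If $\theta,h\in\cV$, $z\in\cE$ and Assumption~\ref{as:design} holds, then
\begin{equation}\label{eq:stable2}
\|D\|^2\le C\sum_{j\in S}\frac{\ell_j^2\|h_j\|^2}{(\ell_j\vee\|b_j'\|)^2}.
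\end{equation}
\end{lemma}

\begin{proof}
We have $s'-s=-\Psi D$, so $\|XD\|^2=-\sum_j\ip{s_j'-s_j}{D_j}$. For $j\in T$, put $s_j^\dagger=\ell_ju(b_j+h_j)$, or $s_j^\dagger=s_j$ if $b_j+h_j=0$. This is a subgradient at $b_j+h_j$, so $\ip{s_j'-s_j^\dagger}{D_j}\ge0$. Also $\|s_j^\dagger-s_j\|\le2\ell_j\|h_j\|/\|b_j\|$. The $j$th term is thus at most $2\ell_j\|h_j\|\|D_j\|/\|b_j\|$.

For $j\notin T$, monotonicity bounds the $j$th term by $\ip{s_j'-s_j}{h_j}$. These bounds sum to $-\ip{XD}{X_{T^c}h_{T^c}}$. This proves \eqref{eq:stable1}. For \eqref{eq:stable2}, exchange the roles of $b$ and $b'$, take $T=\{j\in S:\|b_j'\|\ge\ell_j\}$, and use \eqref{eq:lip}.
\end{proof}

Explicit formulas for the derivative of the group lasso are known; see \citet{Vaiter17}. We need only the following inequality, which we prove directly.

\begin{lemma}\label{lm:trace}
Fix $z\in\cE$ and $j\in S$. For almost every $\theta\in\cV$, the matrix $N=-\partial\Delta_j/\partial\theta_j$ satisfies
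\[
\tr N\ge\frac{(p_j-1)\ell_j}{\ell_j+c^*\|b_j\|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, $b$ is Lipschitz in $\theta$. Almost everywhere on $\{b_j=0\}$ the derivative of $b_j$ vanishes, and then $N=I$. Now take a point of differentiability with $b_j\ne0$. Put $t=\ell_j/\|b_j\|$, and let $Q$ be the orthogonal projection onto $b_j^\perp$.

Perturb $\theta_j$ alone. In the notation of Lemma~\ref{lm:stable}, $\ip{s_k'-s_k}{D_k}\ge0$ for $k\neq j$. Hence
\[
\max\{c_*\|D_j\|^2,\ \|s_j'-s_j\|^2/c^*\}\le\|XD\|^2\le-\ip{s_j'-s_j}{D_j}.
\]
For the perturbation $\epsilon x$, we have $D_j=-\epsilon Nx+o(\epsilon)$ and $s_j'-s_j=\epsilon tx'+o(\epsilon)$, where $x'=Q(I-N)x$. Letting $\epsilon\to0$ gives
\[
\max\{c_*\|Nx\|^2,\ t^2\|x'\|^2/c^*\}\le t\ip{x'}{Nx}=t\ip{x'}{Qx-x'}.
\]
For $x=u(b_j)$ the right side is nonpositive, so $Nx=0$. For a unit vector $x\perp b_j$ we get $\|x'\|\le c^*/(c^*+t)$, and so $\ip x{Nx}=1-\ip x{x'}\ge t/(c^*+t)$. Summing over an orthonormal basis finishes the proof.
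\end{proof}

\begin{lemma}\label{lm:change}
Let $v:\R^n\to\R^n$ be Lipschitz, with $\|v\|\le\eta$ and $\|\nabla v\|_F\le\eta\le1/2$ almost everywhere. The distributions of $z+v(z)$ and $z$ are within $\eta$ in total variation.
\end{lemma}

\begin{proof}
The map $z\mapsto z+v(z)$ is a bi-Lipschitz bijection. By the change of variables formula and Stein's identity, the Kullback--Leibler divergence of its image measure from $\N_n(0,I)$ is
\[
\E\big\{\ip zv+\tfrac12\|v\|^2-\log\det(I+\nabla v)\big\}=\E\big\{\tfrac12\|v\|^2+\tr\nabla v-\log\det(I+\nabla v)\big\}.
\]
The power series of the logarithm gives $|\tr A-\log\det(I+A)|\le\|A\|_F^2$ when $\|A\|_F\le1/2$. So the divergence is at most $3\eta^2/2$, and Pinsker's inequality applies.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $\theta,h\in\cV$, $\tau>0$, $\eta\ge|\tau-1|\ell(S)$ and $T=\{j:h_j\ne0\}$. Let $\cK$ be the set of $z\in\cE_0$ for which $b=b(\theta,z)$ satisfies
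\[
\|b_j\|\ge\ell_j\quad(j\in T),\qquad\sum_{j\in T}\frac{\ell_j^2\|h_j\|^2}{\|b_j\|^2}\le\eta^2.
\]
Then $\TV(P_{\theta+h,\tau},P_\theta)\le C\eta+\Prob(z\notin\cK)$.
\end{proposition}

\begin{proof}
We may assume that $\cK\ne\varnothing$ and that $\eta$ is below a small constant. Note that $|\tau-1|\le\eta$.

Step 1: the required correction. Let $\cU=\{z:\dist(z,\cK)<1\}$. For large $C_0$ we have $\cU\subset\cE$. By \eqref{eq:lip}, a unit change in $z$ moves $b_j$ by at most $c_*^{-1/2}\le\ell_j/2$. So on $\cU$, for $j\in T$,
\[
\|b_j\|\ge\ell_j/2\ge\sqrt{p_j},\qquad\sum_{k\in T}\frac{\ell_k^2\|h_k\|^2}{\|b_k\|^2}\le4\eta^2,\qquad\|h_j\|\le\|b_j\|/2.
\]
On $\cU$ define $g_j=\ell_j\{u(b_j+h_j)-u(b_j)\}$ for $j\in T$, and $g_j=0$ otherwise. Then $\|g\|\le4\eta$. The second derivative of $u$ at $x$ has norm at most $C/\|x\|^2$. Therefore
\[
\|\partial g_j/\partial b_j\|_F\le C\sqrt{p_j}\,\ell_j\|h_j\|/\|b_j\|^2\le C\ell_j\|h_j\|/\|b_j\|.
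\]
Since $b$ is $C$-Lipschitz in $z$, it follows that $\|\nabla g\|_F\le C\eta$ almost everywhere. Put $\xi=\{g-(\tau-1)X^\T z\}/\tau$. For any fixed set $B$ with $\ell(B)\le C\ell(S)$, we have $\|X_B^\T z\|\le\ell(B)/2$ and $\|X_B\|_F^2\le c^*\sum_Bp_j\le c^*\ell(B)^2$. Hence
\begin{equation}\label{eq:xi}
\|\xi_B\|+\|\nabla\xi_B\|_F\le C\eta.
\end{equation}

Step 2: the vector field. Let $\psi$ equal $0$ on $[0,0.8]$, equal $1$ on $[0.9,\infty)$, and be linear in between. Put $\psi_j=1$ for $j\in S$ and $\psi_j=\psi(\|X_j^\T r\|/\ell_j)$ otherwise. Each $\psi_j$ is $C$-Lipschitz in $z$. With $H=\operatorname{diag}(\psi_jI_{p_j})$, define
\[
M=H\Psi H+I-H^2,\qquad a=M^{-1}H\xi,\qquad v_0=XHa.
\]
Each $z_0\in\cU$ has a neighbourhood on which $\psi_j=0$ for all $j\notin B=B(z_0)$. On this neighbourhood $M$ is block diagonal and equals the identity outside $B$. For $x$ supported on $B$,
\[
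x^\T Mx=\|XHx\|^2+\|x\|^2-\|Hx\|^2\in[c_*\|x\|^2,\ c^*\|x\|^2].
\]
So $v_0$ is well defined and locally Lipschitz, and $\|a\|+\|v_0\|\le C\eta$. Reading off the $j$th block of $Ma=H\xi$ gives
\begin{equation}\label{eq:interp}
X_j^\T v_0=\xi_j\qquad\text{whenever }\psi_j=1.
\end{equation}

Step 3: its derivative. Restrict all matrices to $B$, and let a dot denote a directional derivative in $z$. Almost everywhere near $z_0$,
\[
\dot v_0=X\dot Ha+XHM^{-1}\big(\dot H\xi-\dot H\Psi Ha-H\Psi\dot Ha+2H\dot Ha\big)+XHM^{-1}H\dot\xi.
\]
The last term contributes at most $C\eta$ to $\|\nabla v_0\|_F$, by \eqref{eq:xi}. Every other term has the form $L\dot Hx$ with $\|L\|\le C$ and $\|x\|\le C\eta$. The linear map $\dot z\mapsto\dot Hx$ has squared Frobenius norm $\sum_j\|x_j\|^2\|\nabla\psi_j\|^2\le C\|x\|^2$. Thus $\|\nabla v_0\|_F\le C\eta$.

Put $v=\{1-2\dist(z,\cK)\}_+v_0$ on $\cU$, and $v=0$ elsewhere. This field is locally Lipschitz on $\R^n$, with $\|v\|+\|\nabla v\|_F\le C\eta$ almost everywhere. It is therefore globally Lipschitz, and Lemma~\ref{lm:change} applies.

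Step 4: exact cancellation. Let $z\in\cK$ and $z'=\tau\{z+v(z)\}$. For small $\eta$ we have $z'\in\cE$. For the problem $(\theta+h,z')$, the vector $b+h$ has residual $r'=r+(\tau-1)z+\tau v_0$. If $\psi_j=1$, then \eqref{eq:interp} gives $X_j^\T r'=X_j^\T r+g_j$, which satisfies \eqref{eq:kkt} at $b_j+h_j$. If $\psi_j<1$, then $b_j=h_j=0$ and
\[
\|X_j^\T r'\|\le0.9\ell_j+\eta\ell_j+C\eta<\ell_j.
\]
So $b+h$ is the unique minimizer. That is, $\Delta(\theta+h,\tau\{z+v(z)\})=\Delta(\theta,z)$ on $\cK$. Lemma~\ref{lm:change} completes the proof.
\end{proof}

We now pass from $\Gamma$ to a nonrandom index. Let $\bar b(\theta,z)$ and $\bar\Delta(\theta,z)$ be $b$ and $\Delta$ evaluated at the projection of $z$ onto $\cE$. They are $C$-Lipschitz on $\cV\times\R^n$ and agree with $b$ and $\Delta$ outside a negligible event. Fix $\theta\in\cV$, and let $h\sim\nu$ be independent of $z$. For $j\in S$ define
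\[
\mu_j=\E\|\bar b_j(\theta,z)\|,\qquad a_j=\frac{\ell_j}{\ell_j\vee\mu_j},\qquad\omega^2=\sum_{j\in S}p_ja_j^2.
\]
Define $\mu_j^*$, $a_j^*$ and $\omega_*$ in the same way from $\bar b(\theta+h,z)$, averaging over both $h$ and $z$. Let $\cF$ be the event that $|\|\bar b_j(\theta,z)\|-\mu_j|\le\ell_j/4$ for all $j\in S$, and let $\cF^*$ be its starred analogue. Both have negligible complements.

The quantity $1\wedge\Gamma$ is unchanged if each $\|b_j\|$ in $\Gamma=\sum_{S\setminus A_1}p_j\ell_j^2/\|b_j\|^2$ is replaced by $\ell_j\vee\|b_j\|$. So on $\cE\cap\cF$,
\begin{equation}\label{eq:conc}
\tfrac45(1\wedge\omega_0)\le1\wedge\Gamma^{1/2}\le\tfrac43(1\wedge\omega_0),\qquad\text{where }\omega_0^2=\sum_{j\in S\setminus A_1}p_ja_j^2.
\end{equation}
Call $\theta$ \emph{saturated} if $\sum_{j\in A_1}(a_j^2+a_j^{*2})\le p^{-2}$. This is automatic when $A_1=\varnothing$. For saturated $\theta$, \eqref{eq:conc} gives
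\begin{equation}\label{eq:Romega}
cR-C/p\le1\wedge\omega\le C(R+1/p).
\end{equation}

\begin{proposition}\label{prop:two}
Let $\theta\in\cV$ be saturated and let $h\sim\nu$.
\begin{enumerate}
\item[\textup{(a)}] For $t\in\{1,\sqrt2\}$, $\E\,\TV(P_{\theta+th},P_\theta)\le C(R+1/p)$.
\item[\textup{(b)}] Let $h'=0$, or let $h'\sim\nu$ be jointly Gaussian with $h$ with cross-covariance $\Psi_{SS}^{-1}/2$. Then $\E\,\BL(P_{\theta+h},P_{\theta+h'})\ge cR-C/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:Romega}, it suffices to prove both parts with $1\wedge\omega$ in place of $R$.

For (a) we may assume $\omega\le1/2$, so that $\mu_j\ge2\ell_j$ for all $j\in S$. On $\cE_0\cap\cF$ we then have $\|b_j\|\ge7\mu_j/8\ge\ell_j$. For fixed $h$, Proposition~\ref{prop:transport} gives
\[
\TV(P_{\theta+th},P_\theta)\le C\Big(\sum_{j\in S}a_j^2\|h_j\|^2\Big)^{1/2}+2p^{-12}.
\]
Take expectations and use $\E\|h_j\|^2\le p_j/c_*$.

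For (b), let $z$ be independent of $(h,h')$, and abbreviate $\Delta^h=\bar\Delta(\theta+h,z)$. In this proof $\|\cdot\|_k$ is the $L^k$ norm of a random variable or vector.

Step 1: the size of the difference. By \eqref{eq:stable2}, $\|\Delta^h-\Delta^0\|^2$ is at most $C\sum_ja_j^{*2}\|h_j\|^2$ on $\cF^*$, and at most $C\|h\|^2$ always. Moments of the norm of a Gaussian vector are comparable, so
\[
\|\Delta^h-\Delta^0\|_4\le C\omega_*+C\|h\|_8\,p^{-12/8}\le C(\omega_*+1/p).
\]
The same bound holds for $h'$, and hence for $\|\Delta^h-\Delta^{h'}\|_4$. If $\omega_*\le1$, it also gives
\[
|\mu_j-\mu_j^*|\le\E\|h_j\|+C\le\ell_j/4,
\]
so that $\omega\le4\omega_*/3$. It therefore suffices to prove (b) with $1\wedge\omega_*$ in place of $R$, and we may assume $\omega_*\ge2/p$. By saturation we then have $\sum_j(p_j-1)a_j^{*2}\ge3\omega_*^2/8$.

Step 2: a separating direction. The conditional covariance $V$ of $h$ given $h'$ is $\Psi_{SS}^{-1}$ or $\frac34\Psi_{SS}^{-1}$. Put $\zeta=V^{-1}\{h-\E(h\mid h')\}$, which is centred and independent of $(h',z)$. Define $U\in\cV$ by $U_j=a_j^*\zeta_j/\omega_*$. It is Gaussian with $\E\|U\|^2\le4c^*/3$. Let $m'=\E(\Delta^{h'}\mid h')$ and
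\[
Y_0=\ip U{\Delta^{h'}-m'},\qquad Y_1=\ip U{\Delta^h-m'}.
\]
Apply Stein's identity in $h$ given $(h',z)$, then Lemma~\ref{lm:trace}, then Jensen's inequality. This gives
\[
\E(Y_0-Y_1)=-\E\ip U{\Delta^h}\ge\sum_{j\in S}\frac{a_j^*}{\omega_*}\,\frac{(p_j-1)\ell_j}{\ell_j+c^*\mu_j^*}\ge\frac{3\omega_*}{16c^*}.
\]
By Step 1, $\|Y_0-Y_1\|_2\le C\omega_*$. Given $(h,h')$, the variable $Y_0$ is centred and $C\|U\|$-Lipschitz in $z$. Hence $\|Y_0\|_2\le C$ and $\|Y_1\|_2\le C(1+\omega_*)$.

Step 3: truncation. Let $L=L_0(1+\omega_*)$, where $L_0$ is a large constant, and let $\phi$ be the projection of $\R$ onto $[-L,L]$. The function $x-\phi(x)$ is 1-Lipschitz and vanishes on $[-L,L]$. So the variable $\{\phi(Y_0)-\phi(Y_1)\}1\{\|U\|\le L\}$ differs from $Y_0-Y_1$ by at most $|Y_0-Y_1|$, and only on the event $\{|Y_0|\vee|Y_1|\vee\|U\|>L\}$. This event has probability at most $C/L_0^2$. By the Cauchy--Schwarz inequality,
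\[
\E\big[\{\phi(Y_0)-\phi(Y_1)\}1\{\|U\|\le L\}\big]\ge\frac{3\omega_*}{16c^*}-\frac{C\omega_*}{L_0}\ge c\omega_*.
\]
Given $(h,h')$ with $\|U\|\le L$, the function $x\mapsto\phi(\ip U{x-m'})/(2L)$ is allowed in the definition of $\BL$. The left side is therefore at most $2L\{\E\,\BL(P_{\theta+h},P_{\theta+h'})+2p^{-12}\}$, where the last term accounts for the bars. Dividing by $2L$ proves (b).
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\tb$ by $\beta^o$ changes $\pi$ and the expected distances by at most $\Prob(\tb\ne\beta^o)$. So let $\theta$ be the true parameter, let $\theta+h$ with $h\sim\nu$ be the point estimate, and put $\delta=\E\,\TV(P_{\theta+h},P_\theta)$. If $A_1=\varnothing$, all claims follow from Proposition~\ref{prop:two} and $\BL\le\TV$. Suppose now that $A_1\neq\varnothing$, and write $b^*$ for the bootstrap solution.

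Step 1: typical signs. For $j\in A_1$, the variable $X_j^\T r$ is $C$-Lipschitz in $z$, and it equals $\ell_j\operatorname{sgn}(b_j)$ when $b_j\ne0$. Let $e_j\in\{\pm1\}$ be the sign of its mean, chosen arbitrarily if the mean is zero. By concentration, the event that $e_jb_j<0$ for some $j\in A_1$ is negligible. In the same way there are nonrandom signs $e_j^*$ for $b^*$, which depends on $h$ and on the independent bootstrap noise.

Step 2: a bound on $\pi$. Fix $j\in A_1$ and $t\ne0$. If $b$ is a minimizer for $z$ with $b_j=t$, and $x$ has the sign of $t$, then adding $x$ to $b_j$ gives a minimizer for $z+xX_j$. By uniqueness, each line parallel to $X_j$ contains at most one point of $\{z\in\cE:b_j=t\}$. So this set is Lebesgue null, for any parameter in $\cV$.

Almost surely $h_j\ne0$ for all $j\in A_1$. For such $h$, the set $\{x:x_j=-\theta_j\text{ for some }j\in A_1\}$ is therefore negligible under $P_{\theta+h}$. Likewise $\{x:x_j=-\theta_j-h_j\text{ for some }j\in A_1\}$ is negligible under $P_\theta$. With $\delta'=\delta+2p^{-12}$, Step 1 now gives
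\[
\Prob(e_jb_j\le0\text{ for some }j\in A_1)\le\delta',\qquad\Prob(e_j^*b_j^*\le0\text{ for some }j\in A_1)\le\delta'.
\]
If $e_j^*=e_j$ for all $j\in A_1$, then $\pi\le2\delta'$. Otherwise take $j$ with $e_j^*=-e_j$, and let $E=\{x:e_j(\theta_j+x_j)>0\}$. Then $P_\theta(E)\ge1-\delta'$. On the event $\{e_jh_j>0\}$, which has probability $1/2$, we have $P_{\theta+h}(E)\le\Prob(e_j^*b_j^*\le0\mid h)$. Hence $\delta\ge(1-\delta')/2-\delta'$, so $\delta'\ge1/5$. In both cases
\begin{equation}\label{eq:pi}
\pi\le5\delta'\le C(\delta+1/p).
\end{equation}

Step 3: reduction to a saturated parameter. Obtain $\theta^\sharp$ from $\theta$ by adding $te_j$ to $\theta_j$ for each $j\in A_1$. Since $\|\bar\Delta\|\le C\ell(S)$, the vector $\theta^\sharp$ is saturated for large $t>0$. Let $\delta^\sharp$ and $R^\sharp$ be its values of $\delta$ and $R$.

If $z\in\cE$ and $e_jb_j>0$ for all $j\in A_1$, then \eqref{eq:kkt} shows that $\Delta(\theta^\sharp,z)=\Delta(\theta,z)$. The same holds for $\theta^\sharp+h$ and $\theta+h$ if the bootstrap noise is in $\cE$ and $e_jb_j^*>0$ for all $j\in A_1$. By Step 1 and the definition of $\pi$, each of these two conditions fails with probability at most $\pi+2p^{-12}$. Thus
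\[
|\delta-\delta^\sharp|+|R-R^\sharp|\le3\pi+C/p.
\]
Proposition~\ref{prop:two} gives $cR^\sharp-C/p\le\delta^\sharp\le C(R^\sharp+1/p)$. Hence $\delta\le C(R+\pi+1/p)$ and $R\le C(\delta+\pi+1/p)$. Together with \eqref{eq:pi}, these prove \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Let $F^{-1}$ be the quantile function of $f(\hb-\beta_0)$, extended by $-\infty$ and $+\infty$ outside $(0,1)$. With probability at least $1-\sqrt\delta$ we have $\TV(\hat P,P_{\beta_0})\le\sqrt\delta$. On this event,
\[
F^{-1}(1-\gamma-\sqrt\delta)\le\hat f_{1-\gamma}\le F^{-1}(1-\gamma+\sqrt\delta).
\]
Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under $\Pi$ the parameter is $\theta+h$ with $h\sim\nu$, and the posterior covariance of $h$ is $\Psi_{SS}^{-1}/2$. Let $h'$ be a draw from the posterior that is conditionally independent of $h$ given $y$. Then $(h',y)$ has the same distribution as $(h,y)$, and $(h,h')$ is as in Proposition~\ref{prop:two}(b). By the triangle inequality,
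\[
2\,\E\,\BL(\hat Q,P_{\theta+h})\ge\E\,\BL(P_{\theta+h},P_{\theta+h'})\ge cR-C/p.
\]
For the second claim, the least-squares fit is $\theta+h+h''$, where $h''\sim\nu$ is independent of $h$. Compare both $P_{\theta+h+h''}$ and $P_{\theta+h}$ with $P_\theta$, and apply Proposition~\ref{prop:two}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
We use the original units. By Lemma~\ref{lm:sparse}, $\|\hb-\beta_0\|\le C\lambda\sqrt q$ outside a negligible event.

For the upper bound we may assume that $\varrho$ is below a small constant. Then Proposition~\ref{prop:pilot} applies, and $\|\hb_{(j)}\|\ge\beta_{\min}/2$ on $A_0$ outside a negligible event. There $\Gamma\le C\varrho^2$, and Theorem~\ref{thm:main} gives the bound.

For the lower bound, take $\beta_0$ with $q$ active groups, each of norm $\beta_{\min}+\lambda w_{\max}$. The complement of $\Theta$ is negligible under $\Pi$. By the Cauchy--Schwarz inequality, outside a negligible event,
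\[
\Gamma\ge\frac{p_{\min}\lambda^2w_{\min}^2q^2}{\sum_{j\in A_0}\|\hb_{(j)}\|^2}\ge\frac{c\,qp_{\max}\lambda^2}{(\beta_{\min}+\lambda)^2}.
\]
So $R\ge c\varrho$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pilot}]
The claim about thresholding follows from the bound on $\|\Delta\|$ in Lemma~\ref{lm:sparse}. For the multi-stage method we follow the contraction idea of \citet{Zhang13}. Write the response as $X\theta^o+z^o$, where $\theta^o$ is the least-squares fit on $S$, so that $X_S^\T z^o=0$. The vector $z^o$ is an orthogonal projection of $z$. Hence, outside two negligible events, $z^o\in\cE$ and $\|\theta_j^o-\theta_j\|\le\ell_j$ for all $j$.

Let $W_m$ be the symmetric difference of $F_m$ and $S$, so that $W_0=S$. Suppose that $\ell(W_{m-1})\le\ell(S)$. Lemma~\ref{lm:sparse} applies to stage $m$, with $(\theta^o,z^o)$ and $T_0=S\cup F_{m-1}$. Let $b$ be the solution and $D=b-\theta^o$. In the identity $\|XD\|^2=\sum_j\ip{D_j}{X_j^\T z^o-s_j}$, the $j$th term is zero for $j\in S\cap F_{m-1}$. It is nonpositive for $j\notin S\cup F_{m-1}$, and at most $\ell_j\|D_j\|$ for $j\in W_{m-1}$. Hence $c_*\|D\|\le\ell(W_{m-1})$.

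By the signal condition, $\|D_j\|\ge\kappa\ell_j$ for every $j\in W_m$. Therefore
\[
\ell(W_m)\le\|D\|/\kappa\le\ell(W_{m-1})/2.
\]
At the last stage $\ell(W_m)<\min_j\ell_j$, which forces $F_m=S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
The first claim is Proposition~\ref{prop:transport} with $h=0$, for which $\cK=\cE_0$. When $\tb=\beta^o$, the ratio $\tau^2=\hat\sigma^2/\sigma^2$ coincides with a $\chi^2_{n-s_0}/(n-s_0)$ variable. For that variable, $\E|\tau-1|\le\E|\tau^2-1|\le2/\sqrt n$. The second claim follows by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
For small $c_3$, every set $A$ in Assumption~\ref{as:design} has $\sum_{j\in A}(p_j+\log p)\le n/128$. There are at most $e^{n/64}$ such sets. The singular values of an $n\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ \citep[Theorem II.13]{DS01}. Apply this to the whitened columns in $A$, with $k\le n/16$ and $t=\sqrt n/4$, and take a union bound.
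\end{proof}

\section{Proofs of results in Section~\ref{sec:general}}

We keep the rescaled notation. Here $\ell_j^2\asymp d$, and the event $\{z\notin\cE\}$ is negligible. The next lemma adapts to groups an idea of \citet{BZ21}, who bounded the size of the lasso model by Stein's identity.

\begin{lemma}\label{lm:df}
Assume the setting of Theorem~\ref{thm:coupling}\textup{(b)}, and let $m=\lfloor\kappa_1n/(6\kappa_2d)\rfloor$. For large $n$, uniformly in $\theta\in\cV$, every minimizer satisfies $\|\Delta\|=O\{(q_0d)^{1/2}\}$ on $\cE$. The probability that some minimizer has $m$ or more active groups is $O(q_0d^2/n)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on those in Theorem~\ref{thm:coupling}(b). On $\cE$,
\[
\|X\Delta\|^2\le\tfrac32\sum_{j\in S}\ell_j\|\Delta_j\|-\tfrac12\sum_{j\notin S}\ell_j\|\Delta_j\|.
\]
So $\sum_j\|\Delta_j\|\le C\sqrt{q_0}\|\Delta\|$. Since $q_0d=o(n)$, \eqref{eq:ZM} gives $\|X\Delta\|^2\ge\kappa_1\|\Delta\|^2/2$. Hence $\|\Delta\|+\|X\Delta\|\le C(q_0d)^{1/2}$, and
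\[
\ip z{X\Delta}\le\tfrac12\sum_j\ell_j\|\Delta_j\|\le Cq_0d.
\]
For arbitrary $z$ we have $\|X\Delta\|\le\|z\|+C(q_0d)^{1/2}$, because $X\Delta$ is 1-Lipschitz in $z$ and $0\in\cE$. By Stein's identity and $p>n$,
\[
\E\tr\nabla(Xb)=\E\ip z{X\Delta}\le Cq_0d+Cnp^{-6}\le Cq_0d.
\]

Let $z$ be a point of differentiability of $Xb$, and let $b$ be any minimizer. If $|t_j|<1$ for all $j$, then by \eqref{eq:kkt} the vector with blocks $(1+t_j)b_j$ is a minimizer for $z+\sum_jt_jX_jb_j$. So $\nabla(Xb)$ is the identity on the span of the vectors $X_jb_j$. By \eqref{eq:ZM}, this span has dimension at least $m\wedge|G(b)|$. By monotonicity, $\nabla(Xb)$ has a nonnegative quadratic form. Its trace is therefore at least $m\wedge|G(b)|$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $\theta$ and $\theta+h$ be the rescaled $\beta_0$ and $\tb$, and let $z=\varepsilon^*/\sigma$. Condition on a value of $\tb$ with $G(\tb)\subset S_1$. Let $b$ and $b'$ be minimizers for $(\theta,z)$ and $(\theta+h,z)$, and put $D=b'-b-h$.

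With probability tending to one, uniformly in $\tb$, both minimizers are unique, $\|b-\theta\|=O\{(q_0d)^{1/2}\}$ and $\|XD\|\ge c\|D\|$. In case (a) this follows from Lemma~\ref{lm:sparse} and \eqref{eq:lip}. In case (b) it follows from Lemma~\ref{lm:df}, because $q_0\le m$ for large $n$, and because \eqref{eq:ZM} gives $\|Xx\|^2\ge\kappa_1\|x\|^2/2$ whenever $|G(x)|\le3m$. Uniqueness of $\hb$ follows, since it has the same distribution as $\hb^*$.

By \eqref{eq:signal}, $\|b_j\|\ge\|\theta_j\|/2$ for $j\in S_1$ when $n$ is large. Outside $S_1$ we have $h=-\theta$. So \eqref{eq:stable1} with $T=S_1$ gives
\[
\|D\|\le C\Big(\frac{\sqrt d\,\|h_{S_1}\|}{\min_{j\in S_1}\|\theta_j\|}+\|X_{S_2}\theta_{S_2}\|\Big).
\]
Multiply by $r_n\sigma/\sqrt n$. The first term becomes $O_P(\lambda\sqrt{s_0}/\min_{j\in S_1}\|\beta_{0(j)}\|)=o_P(1)$, and the second is $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
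Take $p_j=w_j=\sigma=1$ and $d=\log J\asymp n^{1/4}$. Let all $\ell_j$ equal $\ell\asymp\sqrt d$, with a large constant. Let $m\asymp n^{3/4}$ be even and $q_0=\lfloor m/\log n\rfloor$, so that $q_0d=o(n)$. Put $S=\{1,\dots,q_0\}$ and $B=\{q_0+1,\dots,q_0+m\}$. Take orthonormal vectors $f_0,\dots,f_{q_0+m}$ in $\R^n$. For $k\in B$, let $e_k=(-1)^k$ and $f_k'=f_k-e_km^{-1}\sum_{l\in B}e_lf_l$. Define
\[
X_j=f_j+f_0\quad(j\in S),\qquad X_k=f_k'+2f_0\quad(k\in B).
\]
Then $\sum_Be_kX_k=0$. For $x$ supported on $S\cup B$ we have $\|Xx\|^2\ge\|x\|^2-(\sum_k|x_k|)^2/m$, and $1/m\asymp d/n$.

Choose the other columns in the orthogonal complement of the $f_k$, so that they satisfy \eqref{eq:ZM} by themselves. A normalized Gaussian matrix has this property with high probability. Indeed, its columns have bounded norms, and an $N\times J'$ standard Gaussian matrix $Z$ satisfies
\[
\|Zx\|/\sqrt N\ge\|x\|/4-9(\log J'/N)^{1/2}\sum_k|x_k|\quad\text{for all }x
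\]
with probability tending to one as $N\to\infty$ \citep[Theorem 1]{RWY10}. The whole design then satisfies \eqref{eq:ZM}. Let $\theta_j\ge2\ell$ for $j\in S$, and $\theta_j=0$ otherwise.

For $t\in\R$, put $\Delta_j=f_j^\T z+(t-\ell)/2$ on $S$, $\Delta_k=f_k'^\T z+t$ on $B$, and $\Delta=0$ elsewhere. Then $f_j^\T r=(\ell-t)/2$ on $S$ and $f_k'^\T r=-t$ on $B$. Choose $t$ so that $f_0^\T r=(t+\ell)/2$, which makes $X_k^\T r=\ell$ on $S\cup B$. Solving this linear equation gives
\[
t=\frac{(q_0-1)\ell+O_P(\sqrt m)}{1+q_0+4m}\asymp\frac\ell{\log n}.
\]
The variables $f_j^\T z$ and $f_k'^\T z$ are uniformly $O_P(\sqrt{\log n})=o_P(t)$. So with probability tending to one, $b=\theta+\Delta$ is positive on $S$ and exceeds $t/2$ on $B$. For the other columns, $|X_k^\T r|=|X_k^\T z|\le\ell/2$ on $\cE$. Thus $b$ satisfies \eqref{eq:kkt}, and so does the vector obtained by adding $te_k/2$ to $b_k$ for each $k\in B$. These two minimizers are at distance $t\sqrt m/2\gg\ell$. Finally, $\max_{j\in S}|\Delta_j|\asymp\ell$, which gives $r_n\asymp1/\lambda$ in the normalization of \citet{ZM17}.
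\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Bellec and Zhang(2021)]{BZ21} Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49.
\bibitem[Beran(1997)]{Beran97} Beran, R. (1997). Diagnosing bootstrap success. \emph{Ann. Inst. Statist. Math.} 49.
\bibitem[Chatterjee and Lahiri(2011)]{CL11} Chatterjee, A. and Lahiri, S. N. (2011). Bootstrapping lasso estimators. \emph{J. Amer. Statist. Assoc.} 106.
\bibitem[Choudhury and Das(2026)]{CD26} Choudhury, M. and Das, D. (2026). High dimensional Gaussian and bootstrap approximations in generalized linear models. arXiv:2601.09925.
\bibitem[Das et al.(2019)]{DCL19} Das, D., Chatterjee, A. and Lahiri, S. N. (2019). Higher order refinements by bootstrap in lasso and other penalized regression methods. arXiv:1909.06649.
\bibitem[Davidson and Szarek(2001)]{DS01} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I. North-Holland.
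\bibitem[Dezeure et al.(2017)]{DBZ17} Dezeure, R., B\"uhlmann, P. and Zhang, C.-H. (2017). High-dimensional simultaneous inference with the bootstrap. \emph{TEST} 26.
\bibitem[Gill and Levit(1995)]{GL95} Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.
\bibitem[Mitra and Zhang(2016)]{MZ16} Mitra, R. and Zhang, C.-H. (2016). The benefit of group sparsity in group inference with de-biased scaled group lasso. \emph{Electron. J. Statist.} 10.
\bibitem[P\"otscher and Leeb(2009)]{PL09} P\"otscher, B. M. and Leeb, H. (2009). On the distribution of penalized maximum likelihood estimators: the LASSO, SCAD, and thresholding. \emph{J. Multivariate Anal.} 100.
\bibitem[Ramer(1974)]{Ramer74} Ramer, R. (1974). On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} 15.
\bibitem[Raskutti et al.(2010)]{RWY10} Raskutti, G., Wainwright, M. J. and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. \emph{J. Mach. Learn. Res.} 11.
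\bibitem[Talagrand(1996)]{Tal96} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6.
\bibitem[Vaiter et al.(2017)]{Vaiter17} Vaiter, S., Deledalle, C., Fadili, J., Peyr\'e, G. and Dossal, C. (2017). The degrees of freedom of partly smooth regularizers. \emph{Ann. Inst. Statist. Math.} 69.
\bibitem[van de Geer et al.(2014)]{vdG14} van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42.
\bibitem[Wei and Huang(2010)]{WH10} Wei, F. and Huang, J. (2010). Consistent group selection in high-dimensional linear regression. \emph{Bernoulli} 16.
\bibitem[Yuan and Lin(2006)]{YL06} Yuan, M. and Lin, Y. (2006). Model selection and estimation in regression with grouped variables. \emph{J. R. Statist. Soc. B} 68.
\bibitem[Zhang and Huang(2008)]{ZH08} Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the lasso selection in high-dimensional linear regression. \emph{Ann. Statist.} 36.
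\bibitem[Zhang and Zhang(2014)]{ZZ14} Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Statist. Soc. B} 76.
\bibitem[Zhang(2013)]{Zhang13} Zhang, T. (2013). Multi-stage convex relaxation for feature selection. \emph{Bernoulli} 19.
\bibitem[Zhou(2014)]{Zhou14} Zhou, Q. (2014). Monte Carlo simulation for lasso-type problems by estimator augmentation. \emph{J. Amer. Statist. Assoc.} 109.
\bibitem[Zhou and Min(2017)]{ZM17} Zhou, Q. and Min, S. (2017). Uncertainty quantification under group sparsity. \emph{Biometrika} 104, 613--632. Theorem numbers refer to arXiv:1507.01296.
\end{thebibliography}

\end{document}
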